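\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\C}{\mathrm{C}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\Omega_{\mathrm{reg}}}
\newcommand{\m}{\mathrm{m}}
\DeclareMathOperator{\Dev}{Dev}
\DeclareMathOperator{\gap}{gap}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
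\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}{Setting}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A necessary and sufficient Morrey condition for partial regularity\\ of variational integrals with H\"older zero-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which weights in a H\"older condition on the zero-order term of a quasiconvex variational integral guarantee partial $\C^{1,\alpha}$ regularity of minimizers. The answer is a single Morrey condition of $\L^1$ type. It is necessary and sufficient for each individual weight, each first-order integrand of growth $p\ge1$, and all H\"older and growth exponents, including the critical ones. We also treat the limit case of $\C^1$ regularity and extend the optimal exponent in Massari's theorem to mean curvatures in weak Lebesgue spaces.
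\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n,N\in\mathbb N$, and let $\Omega\subseteq\R^n$ be bounded and open. This paper is concerned with partial $\C^{1,\alpha}$ regularity for minimizers of
\begin{equation}\label{eq:F}
  \F[w]:=\int_\Omega\big[f(\D w)+g(\,\cdot\,,w)\big]\dx\,,
\end{equation}
where the Carath\'eodory function $g\colon\Omega\times\R^N\to\R$ is subject only to
\begin{equation}\label{eq:g}
  |g(x,y)-g(x,\widehat y)|\le\Gamma(x)(1+|y|+|\widehat y|)^{q-\beta}|y-\widehat y|^\beta
  \qquad\text{for all }x\in\Omega\text{ and }y,\widehat y\in\R^N.
\end{equation}
Here $\beta\in(0,1]$, $q\in[\beta,\infty)$, and the weight $\Gamma\colon\Omega\to[0,\infty)$ is measurable. We write $\G(\Gamma,\beta,q)$ for the class of all such $g$. In general $\F$ has no Euler equation. For $f$ of quadratic growth, Schmidt and Sch\"utt \cite{SS25} found a pair of Morrey conditions on $\Gamma$ which is sufficient for partial $\C^{1,\alpha}$ regularity. Our aim is to replace this pair with one condition which is both necessary and sufficient, and to do so for all growth exponents of $f$.

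To state the results, we fix $p\in[1,\infty)$ and set
\[
  G(z):=(1+|z|^2)^{\frac p2}-1\,,\qquad \X^p:=\W^{1,p}\ \text{ if }p>1\,,\qquad \X^1:=\BV\,.
\]
For $p=1$, the term $\int f(\D w)$ has its usual meaning as a functional of measures; see Section \ref{sec:prelim}.

\begin{defi}[admissible first-order integrands]\label{def:f}
We call $f\in\C^2(\R^{N\times n})$ $p$-admissible if $|f(z)|/(1+|z|^p)$ is bounded and if, for each $M>0$, there is $\Q_M>0$ such that
\[
  \int_{\B_1}\big[f(\xi+\D\varphi)-f(\xi)\big]\dx\ge\Q_M\int_{\B_1}G(\D\varphi)\dx
  \qquad\text{for all }|\xi|\le M\text{ and }\varphi\in\C^\infty_\cpt(\B_1,\R^N)\,.
\]
\end{defi}

\begin{defi}[local minimizers]
A function $u\in\X^p_\loc(\Omega,\R^N)$ with $g(\,\cdot\,,u)\in\L^1_\loc(\Omega)$ is a local minimizer of $\F$ if each point of\/ $\Omega$ lies in a ball $B\Subset\Omega$ such that
\[
  \int_B\big[f(\D u)+g(\,\cdot\,,u)\big]\dx\le\int_B\big[f(\D u+\D\varphi)+g(\,\cdot\,,u+\varphi)\big]\dx
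\]
for all compactly supported $\varphi\in\X^p(B,\R^N)$ with $g(\,\cdot\,,u+\varphi)\in\L^1(B)$.
\end{defi}

The $2$-admissible integrands are exactly those of \cite[Theorem 1.2]{SS25}. For $\lambda>0$, we denote by $\Omega_{\Gamma,\lambda}$ the open set of points of $\Omega$ near which $\Gamma$ belongs to the Morrey space $\L^{1,\lambda}$. This means that $\int_{\B_r(x)}\Gamma\le Kr^\lambda$ holds, with some constant $K$, for all balls in a neighborhood of the point. Given $\alpha\in(0,1)$, the relevant exponents are
\begin{equation}\label{eq:lambda}
  \lambda_1:=n-\beta+(2-\beta)\alpha\qquad\text{and}\qquad\lambda_2:=q\,\frac{n-p}p\,.
\end{equation}
The main result is the following.

\begin{theo}[characterization of the weights which yield partial regularity]\label{th:main}
Consider $p\in[1,\infty)$, a $p$-admissible $f$, exponents $\alpha\in(0,1)$, $\beta\in(0,1]$, $q\in[\beta,\infty)$, and a measurable $\Gamma\colon\Omega\to[0,\infty)$. Set $\lambda:=\max\{\lambda_1,\lambda_2\}$.
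\begin{enumerate}[label=\rm(\roman*)]
\item For every $g\in\G(\Gamma,\beta,q)$ and every local minimizer $u$ of $\F$, there is an open set $\Omega_0\subseteq\Omega_{\Gamma,\lambda}$ with $|\Omega_{\Gamma,\lambda}\setminus\Omega_0|=0$ and $u\in\C^{1,\alpha}_\loc(\Omega_0,\R^N)$.
\item There exist $g\in\G(\Gamma,\beta,q)$ and a local minimizer of $\F$ which is not $\C^{1,\alpha}$ near any point of\/ $\Omega\setminus\Omega_{\Gamma,\lambda}$.
\end{enumerate}
Thus, partial $\C^{1,\alpha}$ regularity holds for all $g\in\G(\Gamma,\beta,q)$ and all local minimizers if and only if\/ $\Gamma$ is in $\L^{1,\lambda}_\loc$ on an open subset of\/ $\Omega$ of full measure.
\end{theo}

The two exponents in \eqref{eq:lambda} correspond to two different ways in which regularity can fail. Part (ii) follows from this more precise statement:

\begin{theo}[failure of regularity outside the Morrey sets]\label{th:fail}
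Let $p,f,\alpha,\beta,q,\Gamma$ be as in Theorem \ref{th:main}.
\begin{enumerate}[label=\rm(\alph*)]
\item There exist $g\in\G(\Gamma,\beta,\beta)$ and a local minimizer of $\F$ which is not $\C^{1,\alpha}$ near any point of\/ $\Omega\setminus\Omega_{\Gamma,\lambda_1}$.
\item If $p<n$, there exist $g\in\G(\Gamma,\beta,q)$ and a local minimizer of $\F$ which is essentially unbounded near every point of\/ $\Omega\setminus\Omega_{\Gamma,\lambda_2}$.
\end{enumerate}
\end{theo}

Let us place these results in the literature. Partial regularity for quasiconvex integrals goes back to Evans \cite{Ev} and Acerbi and Fusco \cite{AF}; see \cite{CFM} for $1<p<2$ and \cite{GK} for $p=1$. For bounded $\Gamma$, the exponent $\alpha=\frac\beta{2-\beta}$ appears in \cite{Ph,GG}, and it was reached in the quasiconvex theory in \cite{Ha,Sch}. As noted in \cite{SS25}, a remark in \cite{GG} already anticipates the dependence of $\alpha$ on a Morrey exponent of $\Gamma$. Morrey and potential conditions on the data are also familiar in problems with an Euler equation, for instance from \cite{Li} for scalar equations, \cite{KM} for systems, and \cite{DF} for quasiconvex integrals with a linear zero-order term. We are not aware of an earlier necessity result for individual weights. We do not address the dimension of the singular set. It was recently shown in \cite{DKMS} to be less than $n$, under uniform ellipticity assumptions and H\"older dependence of the integrand on $(x,y)$.

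The closest earlier result is \cite[Theorem 1.2]{SS25}. For $p=2$ and $n\ge3$, with $2^\ast:=\frac{2n}{n-2}$ and $s_t:=\frac{2^\ast}{2^\ast-t}$, it requires $q<2^\ast$ and
\begin{equation}\label{eq:SS}
  \Gamma\in\L^{s_\beta,\,n+s_\beta((2-\beta)\alpha-\beta)}_\loc(\Omega)\qquad\text{together with}\qquad\Gamma\in\L^{s_q}_\loc(\Omega)\,,
\end{equation}
where the second condition is strengthened further if $q\le2$. By H\"older's inequality, the two conditions imply $\Gamma\in\L^{1,\lambda_1}_\loc(\Omega)$ and $\Gamma\in\L^{1,\lambda_2}_\loc(\Omega)$, respectively. The comparison for $n\le2$ is similar, with $\lambda_2\le0$. Hence Theorem \ref{th:main} contains that result. Apart from the converse and the passage to all $p\ge1$, it improves on it in three respects.

First, no integrability of $\Gamma$ beyond $\L^1$ is needed. For $\lambda<n$ there are weights in $\L^{1,\lambda}$ which are not in any $\L^s$, $s>1$, on any ball; see Remark \ref{rem:weight}. Second, the complementary condition in \eqref{eq:SS} can be dropped altogether if $n\le2$ or $q\le\frac{2\lambda_1}{n-2}$. For larger $q$, the condition $\Gamma\in\L^{1,\lambda_2}_\loc$ is its exact replacement. Third, critical growth in $y$ is allowed.

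Two model situations illustrate the results. We write $p^\ast:=\frac{np}{n-p}$ for $p<n$. If $p\ge n$, the upper bounds on $q$ are void.
\begin{enumerate}[label=(\Alph*)]
\item \textbf{Bounded weights.} For $\Gamma\equiv1$, partial $\C^{1,\alpha}$ regularity holds for all $g$ precisely if $\alpha\le\frac\beta{2-\beta}$ and $q\le p^\ast$. For each larger $\alpha<1$ there is a minimizer which is nowhere $\C^{1,\alpha}$, and for each $q>p^\ast$ there is one which is nowhere locally bounded.
\item \textbf{Weak Lebesgue weights.} If $\Gamma$ is in weak $\L^s$ with $\frac n\beta<s<\infty$, then $\Gamma\in\L^{1,n-n/s}(\Omega)$. We obtain partial $\C^{1,\alpha}$ regularity with $\alpha=\frac{\beta-n/s}{2-\beta}$ whenever $q\le p^\ast(1-\frac1s)$.
\end{enumerate}

In agreement with Theorem \ref{th:fail}(b), the exponent $\lambda_2$ plays no role for bounded minimizers:

\begin{theo}[partial regularity for a priori bounded minimizers]\label{th:bounded}
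For local minimizers $u\in\L^\infty_\loc(\Omega,\R^N)$, Theorem \ref{th:main}\textup{(i)} holds with $\lambda_1$ in place of $\lambda$.
\end{theo}

This also improves \cite[Theorems 1.3 and 1.4]{SS25}; see Remark \ref{rem:Lip}. In the limit case $\alpha=0$, a Dini condition takes over:

\begin{theo}[partial $\C^1$ regularity]\label{th:Dini}
Let $f$ be $p$-admissible and $g\in\G(\Gamma,\beta,q)$. Suppose that a non-decreasing $\omega\colon(0,1]\to(0,\infty)$ satisfies
\begin{equation}\label{eq:omega}
  \int_{\Omega\cap\B_r(x)}\Gamma\dd y\le r^{n-\beta}\omega(r)^{2-\beta}\qquad\text{for all }x\in\Omega\,,\ r\in(0,1]\,,
\end{equation}
and $\int_0^1\omega(r)\frac{\mathrm dr}r<\infty$. If $\lambda_2\le n-\beta$, then every local minimizer of $\F$ is $\C^1$ on an open set of full measure.
\end{theo}

Remark \ref{rem:Dini} shows that the Dini condition on $\omega$ cannot be weakened. We do not claim a characterization of individual weights in this limit case.

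Finally, the proof applies to Massari's theorem \cite{Ma}. For sets in $\R^{n+1}$ with variational mean curvature in $\L^s$, the optimal H\"older exponent $\frac{s-(n+1)}{s+1}$ was identified in \cite{SS23} and attained in \cite[Theorem 1.5]{SS25}. It persists under a weaker hypothesis:

\begin{theo}[Massari-type regularity for weak $\L^s$ curvature]\label{th:Massari}
Consider an open set $U\subseteq\R^{n+1}$, $s\in(n+1,\infty)$, $\Lambda\ge0$, and a set $E$ of finite perimeter in $U$ such that
\begin{equation}\label{eq:perimeter}
  \mathrm P(E,U)\le\mathrm P(F,U)+\Lambda|E\triangle F|^{1-\frac1s}\qquad\text{whenever }E\triangle F\Subset U\,.
\end{equation}
Then $\partial^\ast\!E\cap U$ is a $\C^{1,\alpha}$ hypersurface with $\alpha=\frac{s-(n+1)}{s+1}$. In particular, this holds if $E$ has a variational mean curvature in weak $\L^s(U)$.
\end{theo}

The sufficiency proof has two ingredients. The trace inequalities of Maz'ya and Adams replace the combination of H\"older's and Sobolev's inequalities used in \cite{SS25}. They reduce the influence of $g$ to a single estimate for the deviation from minimality. This estimate then enters a blow-up argument in the tradition of \cite{Ev,AF,CFM}, in which the excess is balanced against the radius as in \cite{GG,Ha,Sch,SS25}. For necessity, we add a sequence of small terms to $g$, each of which makes one class of regular competitors strictly non-optimal. These terms penalize the distance from a chosen function. A penalization of this kind is used, in a different construction, for the one-dimensional counterexamples of \cite{GP,Gr}.

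Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:settings} fixes the settings. The deviation and excess estimates occupy Sections \ref{sec:dev} and \ref{sec:excess}. We prove the regularity theorems in Section \ref{sec:proofs}, the converse in Section \ref{sec:nec}, and Theorem \ref{th:Massari} in Section \ref{sec:Massari}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Generalities}

We write $\B_r(x)$ for open balls, $\B_r:=\B_r(0)$, and $(w)_{x,r}$ for the mean value of $w$ on $\B_r(x)$. Constants $c$ may change from line to line. For $\lambda>0$, the Morrey space $\L^{s,\lambda}(\Omega)$ consists of the functions $\Gamma$ for which $r^{-\lambda}\int_{\Omega\cap\B_r(x)}|\Gamma|^s$ is bounded in $x\in\Omega$ and $r>0$. It is trivial if $\lambda>n$.

For $w\in\BV$ we split $\D w=\nabla w\,\mathcal L^n+\D^sw$, and for Sobolev functions $\nabla w$ is just $\D w$. If $h$ is quasiconvex with linear growth, then $h(\D w)$ denotes the measure
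\[
  h(\nabla w)\,\mathcal L^n+h^\infty\Big(\frac{\mathrm d\D^sw}{\mathrm d|\D^sw|}\Big)|\D^sw|\,,\qquad\text{where }h^\infty(z):=\limsup_{t\to\infty}\frac{h(tz)}t\,.
\]
Integrals of $h(\D w)$ and $|\D w|$ refer to these measures, even if we write $\mathrm dx$. Pointwise bounds between integrands carry over to the measures. By \cite{KR}, if $w\in\BV(\R^n,\R^N)$ has compact support, then $\int[h(\D w)-h(0)]$ is the limit of the same expression for the mollifications of $w$.

\subsection*{The reference integrand}

The function $G$ is convex and depends only on $|z|$, so we may use it on any Euclidean space. It is comparable to $|z|^2$ for $|z|\le1$ and to $|z|^p$ for $|z|\ge1$. Together with convexity, this gives
\begin{equation}\label{eq:G}
  G(z+w)\le c\,\big(G(z)+G(w)\big)\qquad\text{and}\qquad|\D G(z)|\,|w|\le c\,\big(G(z)+G(w)\big)\,.
\end{equation}
Jensen's inequality and the bound $|z|^p\le|z|+c\,G(z)$ show that
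\begin{equation}\label{eq:Jensen}
  \fint_BG(\D w)\dx\le\Psi^2\le1\qquad\text{implies}\qquad\fint_B|\D w|\dx+\fint_B|\D w|^p\dx\le c\,\Psi\,.
\end{equation}
Moreover, every $v\in\X^p(\B_1,\R^N)$ with mean value zero satisfies
\begin{equation}\label{eq:Poincare}
  \int_{\B_1}G(v)\dx+\int_{\B_1}\big|\D[G(v)]\big|\le c\int_{\B_1}G(\D v)\dx\,.
\end{equation}
Indeed, for smooth $v$ we have $v(x)=\fint_{\B_1}\int_0^1\D v(y+t(x-y))(x-y)\dd t\dd y$. We apply Jensen's inequality and change variables, in $x$ for $t\ge\frac12$ and in $y$ otherwise. This yields $\int G(v)\le2^n\int G(2\D v)$. The chain rule and \eqref{eq:G} then control the second term. The general case follows by strong approximation if $p>1$ and by area-strict approximation if $p=1$.

\subsection*{Quasiconvexity and growth conditions}

Let $f$ be $p$-admissible. By \cite[Chapter 5]{Gi}, we have
\begin{equation}\label{eq:Df}
  |\D f(z)|\le c\,(1+|z|)^{p-1}\,.
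\end{equation}
We set $f_\xi(z):=f(\xi+z)-f(\xi)-\D f(\xi)\cdot z$. For $|\xi|\le M$ and compactly supported $\varphi\in\X^p(\R^n,\R^N)$, it holds that
\begin{equation}\label{eq:shift}
  |f_\xi(z)|\le c\,G(z)\qquad\text{and}\qquad\int f_\xi(\D\varphi)\dx\ge\Q_M\int G(\D\varphi)\dx\,,
\end{equation}
where $c$ depends on $M$. The first bound uses Taylor's formula for $|z|\le1$ and the growth of $f$ otherwise. The second follows from Definition \ref{def:f} by scaling and mollification.

Replacing $\varphi$ with $t\varphi$ and letting $t\to0$, we see that $A:=\D^2f(\xi)$ satisfies $\int A(\D\varphi,\D\varphi)\ge p\Q_M\int|\D\varphi|^2$ for smooth $\varphi$. Suppose that $v\in\W^{1,2}(\B_1,\R^N)$ is $A$-harmonic, that is, $\int A(\D v,\D\varphi)=0$ for all $\varphi\in\C^\infty_\cpt(\B_1,\R^N)$. By linear theory \cite[Chapter 10]{Gi}, $v$ is smooth and
\begin{equation}\label{eq:linear}
  \sup_{\B_{1/2}}|\D^2v|\le c(n,N,p,f,M)\,\|\D v\|_{\L^2(\B_1)}\,.
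\end{equation}

We also use the semicontinuity theorem for signed quasiconvex integrands with fixed boundary values. It is due to Meyers \cite{Me} for $p>1$ and to Kristensen and Rindler \cite{KR} for $p=1$.

\begin{prop}[lower semicontinuity]\label{prop:lsc}
Let $f$ be $p$-admissible and $B$ a ball. On the class of $w\in\X^p(\R^n,\R^N)$ which vanish outside $B$, the functional $\int_{\overline B}f(\D w)$ is sequentially lower semicontinuous with respect to weak convergence \textup{(}weak-$\ast$ convergence if $p=1$\textup{)}.
\end{prop}

\subsection*{Morrey spaces and trace inequalities}

The following theorem is due to Maz'ya for $r=1$ and to Adams \cite{Ad} for $r>1$; both cases are in \cite[Section 1.4]{Maz}. Let $n\ge2$, and let either $r=1\le q$ or $1<r<\min\{n,q\}$. If a Radon measure $\mu$ satisfies $\mu(\B_s(x))\le s^{q(n-r)/r}$ for all balls, then
\begin{equation}\label{eq:Adams}
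  \|w\|_{\L^q(\mu)}\le c(n,r,q)\,\|\D w\|_{\L^r(\R^n)}\qquad\text{for all }w\in\C^\infty_\cpt(\R^n)\,.
\end{equation}
We need a local version.

\begin{lemma}[trace inequality]\label{lem:trace}
Let $p,q\in[1,\infty)$ and $\lambda\ge\max\{n-1,q\frac{n-p}p\}$. On a ball $B$ of radius $\rho$, let $\Gamma\ge0$ satisfy $\int_{B\cap\B_s(x)}\Gamma\le K(s/\rho)^\lambda$ for all $x\in B$ and $s\in(0,\rho]$. If $w\in\X^p(B,\R^N)$ has mean value zero or compact support, then
\[
  \int_B\Gamma|w|^q\dx\le c\,K\rho^q\Big(\fint_B|\D w|^p\dx\Big)^{\frac qp}\,,\qquad c=c(n,N,p,q,\lambda)\,.
\]
\end{lemma}

\begin{proof}
We may assume $\rho=K=1$. For $n=1$ the claim follows from $\|w\|_{\L^\infty}\le\int_B|\D w|$. For $n\ge2$, put $r:=\max\{1,\frac{nq}{q+\lambda}\}$. Then $r\le p$, $r<n$, and $q\frac{n-r}r\le\lambda$. If $r>1$, then $q\frac{n-r}r=\lambda>n-r$, so that $q>r$.

The measure $\mu:=\Gamma\mathbf 1_B\mathcal L^n$ satisfies $\mu(\B_s(x))\le c\min\{s,1\}^\lambda\le c\,s^{q(n-r)/r}$ for all balls. By Poincar\'e's inequality, $w$ has a compactly supported extension whose derivative is bounded by $c\|\D w\|_{\L^r(B)}$ in $\L^r(\R^n)$, or in total variation if $r=1$. We apply \eqref{eq:Adams} to its mollifications and conclude with Fatou's lemma and H\"older's inequality.
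\end{proof}

\begin{rem}[Morrey weights without higher integrability]\label{rem:weight}
Let $0<\lambda<n$, $j_k:=2^{k^2}$, and $\delta_k:=j_k^{-n/\lambda}$. Let $\Gamma_k$ equal $(j_k\delta_k)^{-n}$ on the $\delta_k$-neighborhood of $j_k^{-1}\mathbb Z^n$ and vanish elsewhere. By distinguishing the ranges $r\le\delta_k$, $\delta_k\le r\le j_k^{-1}$, and $j_k^{-1}\le r\le1$, one finds $\int_{\B_r(x)}\Gamma_k\le c\,r^\lambda$. On any fixed ball, $\int\Gamma_k^s$ is comparable to $(j_k\delta_k)^{-n(s-1)}$ for large $k$. Thus $\sum_k2^{-k}\Gamma_k$ is in $\L^{1,\lambda}(\Omega)$, but is not in any $\L^s$ with $s>1$ on any ball.
\end{rem}

\section{Overall assumptions and settings}\label{sec:settings}

From now on $f$ is $p$-admissible. For $u\in\X^p(\Omega,\R^N)$ and $B=\B_\rho(x_0)\subseteq\Omega$, we define
\[
  \Phi(x_0,\rho):=\fint_BG\big(\D u-(\D u)_{x_0,\rho}\big)\dx\,,\qquad\m(x_0,\rho):=|(u)_{x_0,\rho}|+|(\D u)_{x_0,\rho}|\,,
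\]
and $\ell_B(x):=(u)_{x_0,\rho}+(\D u)_{x_0,\rho}(x-x_0)$. By Jensen's inequality and \eqref{eq:G}, the excess $\Phi$ satisfies
\begin{equation}\label{eq:mean}
  \Phi(x_0,\rho)\le c\fint_BG(\D u-\xi)\dx\qquad\text{for all }\xi\in\R^{N\times n}\,.
\end{equation}
The Lebesgue--Besicovitch theorem shows that the set
\[
  \reg:=\Big\{x\in\Omega:\liminf_{\rho\searrow0}\Phi(x,\rho)=0\,,\ \limsup_{\rho\searrow0}\m(x,\rho)<\infty\Big\}
\]
has full measure in $\Omega$.

The regularity statements are local. In proving them we may therefore assume that $u\in\X^p(\Omega,\R^N)$, that $g(\,\cdot\,,u)\in\L^1(\Omega)$, and that $u$ is minimizing in every ball $B\Subset\Omega$. We further assume $g\in\G(\Gamma,\beta,q)$ and \eqref{eq:omega} with a non-decreasing $\omega$. In addition, we work in one of two settings.

\begin{setting}\label{set:1}
The function $r\mapsto r^{n-\beta-\lambda_2}\omega(r)^{2-\beta}$ is non-decreasing.
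\end{setting}

\begin{setting}\label{set:2}
The minimizer $u$ is in $\L^\infty(\Omega,\R^N)$.
\end{setting}

\section{Deviation from minimality}\label{sec:dev}

For $u\in\X^p(B,\R^N)$ on a ball $B$ of radius $\rho$ and for $\Psi>0$, let $\mathcal T(B,\Psi)$ be the class of compactly supported $\varphi\in\X^p(B,\R^N)$ such that
\[
  \fint_BG(\D\varphi)\dx\le\Psi^2\qquad\text{and}\qquad|\varphi|\le|u-\ell_B|+\rho\quad\text{a.e.\ on }B\,.
\]
We measure the failure of $u$ to minimize the first-order term by
\[
  \Dev(B,\Psi):=\sup_{\varphi\in\mathcal T(B,\Psi)}\fint_B\big[f(\D u)-f(\D u+\D\varphi)\big]\dx\,.
\]

\begin{defi}[almost-minimizers]\label{def:almost}
We call $u\in\X^p(\Omega,\R^N)$ an $(\omega,\beta)$-almost-minimizer if, for each $M>0$, there is $c_M>0$ such that
\[
  \Dev(B,\Psi)\le c_M\,\omega(\rho)^{2-\beta}\Psi^\beta
\]
whenever $B=\B_\rho(x_0)\Subset\Omega$, $\rho\le1$, $\m(x_0,\rho)\le M$, and $\Phi(x_0,\rho)\le\Psi^2\le1$.
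\end{defi}

The next lemma is the only place in the regularity proof where $g$ appears.

\begin{lemma}[deviation estimate]\label{lem:dev}
In Settings \ref{set:1} and \ref{set:2}, the minimizer $u$ is an $(\omega,\beta)$-almost-minimizer.
\end{lemma}

\begin{proof}
Let $B,M,\Psi$ be as in Definition \ref{def:almost}, let $\varphi\in\mathcal T(B,\Psi)$, and set $v:=u-\ell_B$ and $K:=\rho^{n-\beta}\omega(\rho)^{2-\beta}$. We may assume $q\ge p$. Indeed, increasing $q$ to $p$ preserves \eqref{eq:g}, and it results in $\lambda_2=n-p\le n-\beta$, for which the requirement of Setting \ref{set:1} is automatic.

We have $|u|\le|v|+M$ and $|\varphi|\le|v|+1$. Distinguishing between $|v|\le1$ and $|v|>1$, we obtain
\begin{equation}\label{eq:pointwise}
  |g(\,\cdot\,,u+\varphi)-g(\,\cdot\,,u)|\le c\,\Gamma(1+|v|)^{q-\beta}|\varphi|^\beta\le c\,\Gamma|\varphi|^\beta+c\,\Gamma|v|^q\,.
\end{equation}
In Setting \ref{set:2} the function $v$ is bounded, and the last term can be omitted.

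Since $\omega$ is non-decreasing, Lemma \ref{lem:trace} applies with $\lambda=n-\beta$ and with $1$ in place of both $p$ and $q$. Together with H\"older's inequality and \eqref{eq:Jensen}, it gives
\[
  \int_B\Gamma|\varphi|^\beta\dx\le K^{1-\beta}\Big(\int_B\Gamma|\varphi|\dx\Big)^\beta\le c\,K\rho^\beta\Big(\fint_B|\D\varphi|\dx\Big)^\beta\le c\,K\rho^\beta\Psi^\beta\,.
\]
In Setting \ref{set:1}, the lemma also applies with $p$, $q$, and $\lambda=\max\{n-\beta,\lambda_2\}$. As $v$ has mean value zero and $q\ge p\ge\beta$, it yields
\[
  \int_B\Gamma|v|^q\dx\le c\,K\rho^q\Big(\fint_B|\D v|^p\dx\Big)^{\frac qp}\le c\,K\rho^q\Psi^{\frac qp}\le c\,K\rho^\beta\Psi^\beta\,.
\]
In particular, $g(\,\cdot\,,u+\varphi)\in\L^1(B)$, so that $u+\varphi$ is a competitor. Minimality and \eqref{eq:pointwise} now bound $\int_B[f(\D u)-f(\D u+\D\varphi)]$ by $c\,K\rho^\beta\Psi^\beta=c\,\rho^n\omega(\rho)^{2-\beta}\Psi^\beta$.
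\end{proof}

\section{Excess estimates}\label{sec:excess}

\begin{lemma}[excess improvement]\label{lem:excess}
For all $M>0$ and $\kappa\in(0,1)$ there exist $\theta\in(0,\frac14]$ and $\eps\in(0,1)$, depending only on $n,N,p,f,M,\kappa$, with the following property. If $B=\B_\rho(x_0)$, $u\in\X^p(B,\R^N)$, and $\Psi\in(0,\eps]$ satisfy
\[
  |(\D u)_{x_0,\rho}|\le M\,,\qquad\Phi(x_0,\rho)\le\Psi^2\,,\qquad\Dev(B,\Psi/\eps)\le\eps\Psi^2\,,
\]
then $\Phi(x_0,\theta\rho)\le\theta^{2\kappa}\Psi^2$.
\end{lemma}

\begin{proof}
By passing to $u(x_0+\rho\,\cdot\,)/\rho$, we reduce to $B=\B_1$. In this proof, constants $c$ depend only on $n,N,p,f,M$. We fix $\theta\in(0,\frac14]$ with $c_\ast\theta^2<\theta^{2\kappa}$, where $c_\ast$ is the constant of this kind which appears in the last line of the proof.

Suppose that no $\eps$ works. Then there are $u_k$ and $\Psi_k\le\frac1k$ which satisfy the hypotheses with $\eps=\frac1k$, while the excess $\Phi_k$ of $u_k$ satisfies $\Phi_k(0,\theta)>\theta^{2\kappa}\Psi_k^2$. We pass to subsequences without relabeling and assume $\xi_k:=(\D u_k)_{0,1}\to\xi$. For $\zeta\in\R^{N\times n}$ we set
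\[
  v_k(x):=\frac{u_k(x)-(u_k)_{0,1}-\xi_kx}{\Psi_k}\,,\qquad G_k(z):=\frac{G(\Psi_kz)}{\Psi_k^2}\,,\qquad f_k^\zeta(z):=\frac{f_{\xi_k+\Psi_k\zeta}(\Psi_kz)}{\Psi_k^2}\,.
\]
Then $v_k$ has mean value zero and $\fint_{\B_1}G_k(\D v_k)\le1$. The $G_k$ satisfy \eqref{eq:G} and \eqref{eq:Poincare} with the same constants as $G$, and $G_k(z)\to\frac p2|z|^2$ locally uniformly.

Call a sequence of compactly supported $\varphi_k\in\X^p(\B_1,\R^N)$ controlled if $\int G_k(\D\varphi_k)\le C$ and $|\varphi_k|\le|v_k|+C$ for some $C$ independent of $k$. In this case $\Psi_k\varphi_k$ belongs to the class $\mathcal T(\B_1,k\Psi_k)$ of $u_k$ for large $k$. Since $\int\D\varphi_k=0$, the bound on the deviation gives, for each fixed $\zeta$,
\begin{equation}\label{eq:almostmin}
  \int_{\B_1}\big[f_k^\zeta(\D v_k-\zeta)-f_k^\zeta(\D v_k-\zeta+\D\varphi_k)\big]\dx\le\frac{|\B_1|}k\qquad\text{for large }k\,.
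\end{equation}

\emph{Step 1: Compactness.} Let $a_k:=\nabla v_k\,\mathbf 1_{\{\Psi_k|\nabla v_k|\le1\}}$. We have $|z|^2\le c\,G_k(z)$ for $\Psi_k|z|\le1$, and $|z|\le c\,\Psi_kG_k(z)$ for $\Psi_k|z|\ge1$. Hence $\|a_k\|_{\L^2}\le c$, while the remainder $\D v_k-a_k$, including a possible singular part, has total variation at most $c\,\Psi_k$. Consequently, there is $v\in\W^{1,2}(\B_1,\R^N)$ with $\|\D v\|_{\L^2}\le c$ such that $v_k\to v$ in $\L^1$ and a.e., and $\nabla v_k\rightharpoonup\D v$ weakly in $\L^1$. By \eqref{eq:Poincare}, the functions $G_k(v_k)$ are bounded in $\BV(\B_1)$. They are therefore precompact in $\L^1(\B_1)$, and in particular equi-integrable.

\emph{Step 2: $A$-harmonicity of the limit.} Let $A:=\D^2f(\xi)$ and $\delta>0$. By continuity of $\D^2f$, there is $\tau>0$ such that $|\D f_k^0(z)-Az|\le\delta|z|$ for $\Psi_k|z|\le\tau$ and large $k$. For $\Psi_k|z|\ge\tau$, we use \eqref{eq:Df} to get
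\[
  |\D f_k^0(z)|+|Az|\le c\,\Psi_k^{-1}(1+\Psi_k|z|)^p\le C_\tau\Psi_kG_k(z)\,.
\]
Fix $\varphi\in\C^\infty_\cpt(\B_1,\R^N)$ and insert $z=\nabla v_k+t\D\varphi$ with $t\in[0,1]$. Both $|z|$ and $G_k(z)$ are then bounded in $\L^1$. As $\delta$ was arbitrary, we infer $\D f_k^0(z)-Az\to0$ in $\L^1$, uniformly in $t$.

Now we use \eqref{eq:almostmin} with $\zeta=0$ and $\varphi_k=\varphi$. Singular parts cancel in the difference, and we find
\[
  0\le\lim_{k\to\infty}\int_{\B_1}\int_0^1\D f_k^0(\nabla v_k+t\D\varphi)\cdot\D\varphi\dd t\dx=\int_{\B_1}\big[A(\D v,\D\varphi)+\tfrac12A(\D\varphi,\D\varphi)\big]\dx\,.
\]
Since $\varphi$ can be replaced with any multiple, $v$ is $A$-harmonic. We put
\[
  \zeta:=\D v(0)\,,\qquad w(x):=v(x)-v(0)-\zeta x\,,\qquad w_k(x):=v_k(x)-v(0)-\zeta x\,.
\]
By \eqref{eq:linear}, we have $|w|\le c\,\theta^2$ on $\B_{2\theta}$.

\emph{Step 3: Caccioppoli inequality in the limit.} Let $\theta\le r<s\le2\theta$. Choose $\eta\in\C^\infty_\cpt(\B_s)$ with $0\le\eta\le1$, $\eta=1$ on $\B_r$, and $|\D\eta|\le\frac2{s-r}$. The sequence $\varphi_k:=-\eta w_k$ is controlled. We abbreviate
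\[
  R_k:=\int_{\B_s\setminus\B_r}G_k(\D w_k)\dx+\int_{\B_{2\theta}}G_k\Big(\frac{w_k}{s-r}\Big)\dx\,.
\]
For large $k$ we have $|\xi_k+\Psi_k\zeta|\le M+1$. Thus $|f_k^\zeta|\le c\,G_k$ by \eqref{eq:shift}, and the integrals of $f_k^\zeta(\D w_k)$, $f_k^\zeta(\D(\eta w_k))$, and $f_k^\zeta(\D((1-\eta)w_k))$ over $\B_s\setminus\B_r$ are at most $c\,R_k$ in modulus. On $\B_r$ the first two of these integrands agree, and the third vanishes. Quasiconvexity \eqref{eq:shift} and \eqref{eq:almostmin} therefore give
\begin{align*}
  \Q_{M+1}\int_{\B_r}G_k(\D w_k)\dx&\le\int_{\B_s}f_k^\zeta(\D(\eta w_k))\dx\le\int_{\B_s}f_k^\zeta(\D w_k)\dx+c\,R_k\\
  &\le\int_{\B_s}f_k^\zeta\big(\D((1-\eta)w_k)\big)\dx+c\,R_k+\frac ck\le c\,R_k+\frac ck\,.
\end{align*}
By Step 1 and Vitali's theorem, the second integral in $R_k$ converges to $\frac p2(s-r)^{-2}\int_{\B_{2\theta}}|w|^2$. We add $c\int_{\B_r}G_k(\D w_k)$ to both sides to fill the hole, and let $k\to\infty$. The bounded function $Z(r):=\limsup_k\int_{\B_r}G_k(\D w_k)$ then satisfies
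\[
  Z(r)\le\frac c{c+1}\,Z(s)+\frac{c\,\theta^{n+4}}{(s-r)^2}\qquad\text{for }\theta\le r<s\le2\theta\,.
\]
The iteration lemma \cite[Lemma 6.1]{Gi} yields $Z(\theta)\le c\,\theta^{n+2}$. With \eqref{eq:mean} we arrive at the contradiction
\[
  \theta^{2\kappa}\le\limsup_{k\to\infty}\frac{\Phi_k(0,\theta)}{\Psi_k^2}\le c\,\theta^{-n}Z(\theta)\le c_\ast\theta^2\,.\qedhere
\]
\end{proof}

\section{Proofs of the partial regularity theorems}\label{sec:proofs}

\begin{prop}[regularity of almost-minimizers]\label{prop:reg}
Let $\omega\colon(0,1]\to(0,\infty)$ be non-decreasing with $\int_0^1\omega(r)\frac{\mathrm dr}r<\infty$, and let $u$ be an $(\omega,\beta)$-almost-minimizer. Then $\reg$ is open, and $u\in\C^1(\reg,\R^N)$. If $\omega(r)\le Kr^\alpha$ for some $K>0$ and $\alpha\in(0,1)$, then $u\in\C^{1,\alpha}_\loc(\reg,\R^N)$.
\end{prop}

\begin{proof}
Fix $x_0\in\reg$ and $M:=3+\limsup_{\rho\searrow0}\m(x_0,\rho)$. Choose $\kappa\in(0,1)$, with $\kappa>\alpha$ in the H\"older case. Take $\theta$ and $\eps$ from Lemma \ref{lem:excess}, and set $C:=(c_M\eps^{-1-\beta})^{1/(2-\beta)}$ and $\phi:=\sqrt\Phi$.

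Consider a ball $B=\B_\rho(x)\Subset\Omega$ with $\rho\le1$ such that
\begin{equation}\label{eq:small}
  \m(x,\rho)\le M\qquad\text{and}\qquad\Psi:=\phi(x,\rho)+C\omega(\rho)\le\eps\,.
\end{equation}
Then $\Dev(B,\Psi/\eps)\le c_M\omega(\rho)^{2-\beta}\eps^{-\beta}\Psi^\beta\le\eps\Psi^2$ by the choice of $C$. Hence Lemma \ref{lem:excess} gives
\begin{equation}\label{eq:step}
  \phi(x,\theta\rho)\le\theta^\kappa\big(\phi(x,\rho)+C\omega(\rho)\big)\,.
\end{equation}
Moreover, if \eqref{eq:small} holds and $\B_r(y)\subseteq B$, then \eqref{eq:Jensen}, \eqref{eq:mean}, and Poincar\'e's inequality imply
\begin{equation}\label{eq:compare}
  \phi(y,r)+|(\D u)_{y,r}-(\D u)_{x,\rho}|+|(u)_{y,r}-(u)_{x,\rho}|\le c\Big(\frac\rho r\Big)^n\big(\phi(x,\rho)+\rho\big)\,.
\end{equation}

Let $\delta>0$ be small. We use $x_0\in\reg$, the Dini condition, and \eqref{eq:compare} for the ball $\B_{2\rho}(x_0)$. In this way we find $\rho\le\frac12$ with $\B_{2\rho}(x_0)\Subset\Omega$ such that, for $\rho_j:=\theta^j\rho$,
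\[
  \m(x,\rho)\le M-1\qquad\text{and}\qquad\phi(x,\rho)+\rho+\sum_{j\ge0}\omega(\rho_j)\le\delta\qquad\text{for all }x\in\B_\rho(x_0)\,.
\]
The numbers $\sigma_j:=\theta^{j\kappa}\delta+C\sum_{i<j}\theta^{(j-i)\kappa}\omega(\rho_i)$ satisfy $\sum_j\sigma_j\le c\,\delta$, with $c$ independent of $\delta$.

Suppose that \eqref{eq:small} holds on $\B_{\rho_j}(x)$ for $j=0,\dots,J$. Then \eqref{eq:step} gives $\phi(x,\rho_j)\le\sigma_j$ for $j\le J+1$, and summing \eqref{eq:compare} gives $\m(x,\rho_{J+1})\le M-1+c\,\delta$. If $\delta$ is small enough, independently of $J$, then \eqref{eq:small} holds on $\B_{\rho_{J+1}}(x)$ as well. By induction,
\[
  \phi(x,\rho_j)\le\sigma_j\qquad\text{for all }j\ge0\text{ and }x\in\B_\rho(x_0)\,.
\]
By \eqref{eq:compare}, the averages $x\mapsto(\D u)_{x,\rho_j}$ converge uniformly on $\B_\rho(x_0)$. They also converge to $\D u$ as distributions, so $\D u$ is a bounded function there. The averages are then continuous on each smaller ball for large $j$, and thus $\D u$ is continuous on $\B_\rho(x_0)$. In particular, $\B_\rho(x_0)\subseteq\reg$.

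If $\omega(r)\le Kr^\alpha$, then $\sigma_j\le c\,\theta^{j\alpha}$. In view of \eqref{eq:Jensen}, the mean oscillation of $\D u$ on $\B_r(x)$ is at most $c\,r^\alpha$ for $x\in\B_\rho(x_0)$ and $r\le\rho$. Campanato's characterization \cite[Theorem 2.9]{Gi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(i)} and Theorems \ref{th:bounded} and \ref{th:Dini}]
For Theorem \ref{th:main}(i), we localize near a point of $\Omega_{\Gamma,\lambda}$ and assume $\Gamma\in\L^{1,\lambda}(\Omega)$. Then \eqref{eq:omega} holds with
\[
  \omega(r):=Kr^{\frac{\lambda-n+\beta}{2-\beta}}\le Kr^\alpha
\]
for some $K>0$. Since $\lambda\ge\lambda_2$, we are in Setting \ref{set:1}. For Theorem \ref{th:bounded}, we take $\omega(r):=Kr^\alpha$ and are in Setting \ref{set:2}. For Theorem \ref{th:Dini}, the assumption $\lambda_2\le n-\beta$ puts us in Setting \ref{set:1}. In each case, Lemma \ref{lem:dev} and Proposition \ref{prop:reg} give the claimed regularity on the open set $\reg$ of full measure.
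\end{proof}

\begin{rem}[a priori Lipschitz minimizers]\label{rem:Lip}
Let $f\in\C^2$ have at most quadratic growth with $\D^2f>0$, and let $u$ be a local minimizer with $|\D u|\le R$. Choose a convex $\chi\in\C^2([0,\infty))$ with $\chi=0$ on $[0,R]$ and $\chi''=1$ on $[R+1,\infty)$. Then $f+\chi(|\,\cdot\,|)$ is uniformly convex and hence $2$-admissible, and $u$ remains a local minimizer for this integrand. Thus Theorem \ref{th:bounded} also yields \cite[Theorem 1.4]{SS25} under the sole condition $\Gamma\in\L^{1,\lambda_1}_\loc(\Omega)$.
\end{rem}

\section{Necessity of the Morrey condition}\label{sec:nec}

We prove both parts of Theorem \ref{th:fail} at once. In this section we put $(\lambda,b):=(\lambda_1,\beta)$ in case (a) and $(\lambda,b):=(\lambda_2,q)$ in case (b). In both cases $\lambda>0$.

Fix a ball $B_\ast\Supset\Omega$, and let $\A$ be the class of all $w\in\X^p(\R^n,\R^N)$ which vanish outside $B_\ast$. For Carath\'eodory functions $g$ with
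\[
  \|g\|:=\int_\Omega\sup_y|g(x,y)|\dx<\infty
\]
and for $w\in\A$, we set $\F_g[w]:=\int_{\overline{B_\ast}}f(\D w)+\int_\Omega g(\,\cdot\,,w)$. By \eqref{eq:shift},
\begin{equation}\label{eq:coercive}
  \F_g[w]\ge|B_\ast|f(0)+\Q_1\int G(\D w)\dx-\|g\|\,.
\end{equation}
The zero-order term is continuous under a.e.\ convergence. By Proposition \ref{prop:lsc} and the direct method, $\F_g$ has a minimizer in $\A$. Its restriction to $\Omega$ is a local minimizer of \eqref{eq:F}.

For a ball $U\Subset\Omega$ and $K\in\mathbb N$, let $\A(U,K)$ consist of those $w\in\A$ which satisfy $\|w\|_{\C^{1,\alpha}(U)}\le K$ in case (a) and $\|w\|_{\L^\infty(U)}\le K$ in case (b). We define
\[
  \gap(g;U,K):=\inf_{\A(U,K)}\F_g-\inf_\A\F_g\in[0,\infty)\,.
\]
If this number is positive, then no minimizer of $\F_g$ lies in $\A(U,K)$. Clearly,
\begin{equation}\label{eq:gap}
  |\gap(g;U,K)-\gap(\widetilde g;U,K)|\le2\|g-\widetilde g\|\,.
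\end{equation}
We will make countably many gaps positive, one after the other. The first step is to extract a well-spread piece of $\Gamma$ near a point where the Morrey condition fails.

\begin{lemma}[pieces of the weight]\label{lem:piece}
Let $x_0\in\Omega\setminus\Omega_{\Gamma,\lambda}$, $T>0$, and $\B_\delta(x_0)\subseteq\Omega$. Then there are a cube $I\subseteq\B_\delta(x_0)$, with center $a$ and side length $r$, and a bounded measurable function $\gamma$ such that
\[
  0\le\gamma\le\Gamma\mathbf 1_I\qquad\text{and}\qquad\int\gamma\dx=Tr^\lambda\,.
\]
If $\lambda>n-1$, then in addition there is $\sigma=\sigma(n,\lambda)>0$ such that every affine $\ell\colon\R^n\to\R$ satisfies
\begin{equation}\label{eq:spread}
  \int_{S_\ell}\gamma\dx\le\frac12\int\gamma\dx\,,\qquad\text{where }S_\ell:=\big\{x\in I:\big||x-a|^2-\ell(x)\big|\le\sigma r^2\big\}\,.
\end{equation}
\end{lemma}

\begin{proof}
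Every ball is covered by a bounded number of dyadic cubes of comparable size. Since $x_0\notin\Omega_{\Gamma,\lambda}$, there is therefore a dyadic cube $I_0\subseteq\B_\delta(x_0)$, of side length $r_0$, with $\int_{I_0}\Gamma>Tr_0^\lambda$. The same inequality holds for a bounded truncation $\widetilde\Gamma\le\Gamma$.

Let $\lambda':=\min\{\lambda,n-\frac12\}$. For dyadic cubes $I'\subseteq I_0$ of side length $r'$, the quotient $(r')^{-\lambda'}\int_{I'}\widetilde\Gamma$ tends to zero uniformly as $r'\to0$. It thus attains its maximum at some cube $I$ of side length $r\le r_0$, and
\[
  \int_I\widetilde\Gamma\dx\ge r^{\lambda'}\,Tr_0^{\lambda-\lambda'}\ge Tr^\lambda\,.
\]
Let $\gamma$ be the multiple of $\widetilde\Gamma\mathbf 1_I$ with integral $Tr^\lambda$. By maximality, each dyadic subcube of $I$ with side length $2^{-j}r$ carries at most the fraction $2^{-j\lambda'}$ of this integral.

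Now let $\lambda>n-1$, so that $\lambda'>n-1$, and take $\sigma:=4^{-j}$. Completing the square shows that $S_\ell$ lies within distance $2^{-j}r$ of a sphere, which may degenerate to a point. The dyadic subcubes of side length $2^{-j}r$ which meet $S_\ell$ are thus contained in a spherical shell of thickness $c\,2^{-j}r$. Any sphere meets $I$ in an area of at most $c\,r^{n-1}$, so there are at most $c(n)\,2^{j(n-1)}$ such subcubes. We obtain \eqref{eq:spread} by choosing $j$ with $c(n)\,2^{j(n-1-\lambda')}\le\frac12$.
\end{proof}

We call a Carath\'eodory function tame if it is bounded and Lipschitz in $y$, uniformly in $x$.

\begin{lemma}[opening a gap]\label{lem:gap}
Let $g_0$ be tame, let $U\Subset\Omega$ be a ball which meets $\Omega\setminus\Omega_{\Gamma,\lambda}$, and let $K\in\mathbb N$ and $\eps\in(0,1]$. Then there is a tame $h\in\G(\eps\Gamma,\beta,b)$ with $\|h\|\le\eps$ and $\gap(g_0+h;U,K)>0$.
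\end{lemma}

\begin{proof}
Fix $x_0\in U\setminus\Omega_{\Gamma,\lambda}$, a unit vector $e\in\R^N$, and $\eta\in\C^\infty_\cpt(\B_{n+1})$ with $\eta=1$ on $\B_n$. We will choose first $T\ge1$ large and then $\delta$ small. Lemma \ref{lem:piece} provides $I,a,r,\gamma$, and for small $\delta$ we have $r\le1$ and $\B_{(n+1)r}(a)\subseteq U$. Constants $C$ may depend on $n,N,p,f,\lambda,B_\ast,g_0,K$, but not on $T$, $\delta$, or $r$.

In each case we specify below a height $t>0$ and a function $\varphi\in\C^\infty_\cpt(U,\R^N)$ such that $J:=t^b\int\gamma\le1$. We then pick $w_0\in\A(U,K)$ with
\[
  \F_{g_0}[w_0]\le\inf_{\A(U,K)}\F_{g_0}+\frac{\eps J}8
\]
and define
\[
  h(x,y):=\eps\,t^{b-1}\gamma(x)\min\big\{|y-w_0(x)-\varphi(x)|,\,t\big\}\,.
\]
This function is tame, and it satisfies $\|h\|\le\eps J\le\eps$ and
\begin{equation}\label{eq:h}
  |h(x,y)-h(x,\widehat y)|\le\eps\,\Gamma(x)\,t^{b-\beta}|y-\widehat y|^\beta\,.
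\end{equation}
We will verify that $h\in\G(\eps\Gamma,\beta,b)$ and that
\begin{align}
  \int_\Omega h(\,\cdot\,,w)\dx&\ge\frac{\eps J}2\qquad\text{for all }w\in\A(U,K)\,,\label{eq:gain}\\
  \F_{g_0}[w_0+\varphi]&\le\F_{g_0}[w_0]+\frac{\eps J}8\,.\label{eq:cost}
\end{align}
Since $h(\,\cdot\,,w_0+\varphi)=0$, these inequalities imply the claim, because
\[
  \inf_\A\F_{g_0+h}\le\F_{g_0}[w_0+\varphi]\le\inf_{\A(U,K)}\F_{g_0}+\frac{\eps J}4\le\inf_{\A(U,K)}\F_{g_0+h}-\frac{\eps J}4\,.
\]

\emph{Case \textup{(a)}.} Here $\lambda>n-1$ and $b=\beta$, so \eqref{eq:h} gives $h\in\G(\eps\Gamma,\beta,\beta)$. We set
\[
  t:=r^{1+\alpha}\qquad\text{and}\qquad\varphi(x):=L\,r^{\alpha-1}\eta\Big(\frac{x-a}r\Big)|x-a|^2e\,,
\]
with $L$ fixed in a moment. By the definition of $\lambda_1$, we have $J=Tr^{n+2\alpha}$. For given $T$, this is at most $1$ if $\delta$ is small.

For $w\in\A(U,K)$, the function $e\cdot(w-w_0)$ differs on $I$ from an affine function by at most $c(n)Kt$. Write this affine function as $Lr^{\alpha-1}\ell$. On $I\setminus S_\ell$ we then have $|w-w_0-\varphi|\ge(L\sigma-c(n)K)\,t$. With $L:=(1+c(n)K)/\sigma$, the inequality \eqref{eq:gain} follows from \eqref{eq:spread}.

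Next, $|\varphi|\le Cr^{1+\alpha}$ and $|\D\varphi|\le Cr^\alpha$. Moreover, $|\D w_0|\le K$ and $|\D w_0-\D w_0(a)|\le Cr^\alpha$ on the support of $\varphi$. Using Taylor's formula, $\int\D\varphi=0$, and the Lipschitz continuity of $g_0$, we obtain
\[
  \F_{g_0}[w_0+\varphi]-\F_{g_0}[w_0]\le\int_U\Big[\big(\D f(\D w_0)-\D f(\D w_0(a))\big)\cdot\D\varphi+C|\D\varphi|^2+C|\varphi|\Big]\dx\le Cr^{n+2\alpha}=\frac{CJ}T\,.
\]
Thus \eqref{eq:cost} holds if $T\ge8C/\eps$.

\emph{Case \textup{(b)}.} Here $b=q$, and we set
\[
  t:=(Tr^\lambda)^{-\frac1q}=T^{-\frac1q}r^{-\frac{n-p}p}\qquad\text{and}\qquad\varphi(x):=3t\,\eta\Big(\frac{x-a}r\Big)e\,.
\]
Then $J=1$. For given $T$, we have $t\ge K$ if $\delta$ is small. On $I$ it follows that $|w_0+\varphi|\ge2t$, and hence $h(x,y)=\eps t^q\gamma(x)$ whenever $|y|\le t$. This proves \eqref{eq:gain}. It also shows that the left-hand side of \eqref{eq:h} vanishes unless $|y|+|\widehat y|\ge t$. Therefore $h\in\G(\eps\Gamma,\beta,q)$.

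Finally, $\|\varphi\|_{\L^1}+\|\D\varphi\|_{\L^p}\le C\,t\,r^{(n-p)/p}=CT^{-1/q}$. As $0\in\A(U,K)$, the coercivity \eqref{eq:coercive} gives $\|\nabla w_0\|_{\L^p}\le C$. By \eqref{eq:Df} and H\"older's inequality,
\[
  \F_{g_0}[w_0+\varphi]-\F_{g_0}[w_0]\le C\int_U\big[(1+|\nabla w_0|+|\D\varphi|)^{p-1}|\D\varphi|+|\varphi|\big]\dx\le CT^{-\frac1q}\,.
\]
Again \eqref{eq:cost} holds for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}]
We may assume $\Omega_{\Gamma,\lambda}\ne\Omega$. Let $(U_k,K_k)_{k\ge1}$ enumerate all pairs in which $K_k\in\mathbb N$ and $U_k\Subset\Omega$ is a ball with rational center and radius that meets $\Omega\setminus\Omega_{\Gamma,\lambda}$. Starting from $g_0:=0$, we apply Lemma \ref{lem:gap} inductively. We obtain tame functions $g_k=g_{k-1}+h_k$ such that
\[
  h_k\in\G(\eps_k\Gamma,\beta,b)\,,\qquad\|h_k\|\le\eps_k\,,\qquad d_k:=\gap(g_k;U_k,K_k)>0\,,
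\]
where $\eps_k:=2^{-k-1}\min\{1,d_1,\dots,d_{k-1}\}$.

For a.e.\ $x$, the series $g:=\sum_kh_k$ converges uniformly in $y$. We set $g(x,\,\cdot\,):=0$ for the remaining $x$. Since $\sum_k\eps_k\le1$, we have $g\in\G(\Gamma,\beta,b)$ and $\|g\|\le1$. Moreover, $\|g-g_k\|\le d_k/4$, and so \eqref{eq:gap} gives $\gap(g;U_k,K_k)\ge d_k/2>0$ for every $k$.

A minimizer of $\F_g$ in $\A$ therefore lies in none of the classes $\A(U_k,K_k)$. It cannot be $\C^{1,\alpha}$ in case (a), or bounded in case (b), near any point of $\Omega\setminus\Omega_{\Gamma,\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(ii)}]
If $\lambda_1\ge\lambda_2$, we use Theorem \ref{th:fail}(a) and the inclusion $\G(\Gamma,\beta,\beta)\subseteq\G(\Gamma,\beta,q)$. Otherwise $\lambda_2>0$, hence $p<n$, and Theorem \ref{th:fail}(b) applies.
\end{proof}

\begin{rem}[optimality of the Dini condition]\label{rem:Dini}
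Let $n\ge3$, $N=1$, $f(z)=\frac12|z|^2$, and $\operatorname{diam}\Omega\le1$. Let $\omega$ be continuous and non-decreasing, with $r^{-\beta}\omega(r)^{2-\beta}$ non-increasing and $\int_0^1\omega(r)\frac{\mathrm dr}r=\infty$. We construct $\Gamma$ satisfying \eqref{eq:omega}, an integrand $g\in\G(\Gamma,\beta,\beta)$, and a minimizer which is nowhere Lipschitz. For $|x|<1$ set
\[
  \Gamma_0(x):=|x|^{-\beta}\omega(|x|)^{2-\beta}\,,\qquad u_0(x):=x_1V(|x|)\,,\qquad V(r):=\int_r^1t^{-n-1}\int_0^t\omega(s)s^{n-1}\dd s\dd t\,.
\]
Then $V(r)\to\infty$ as $r\searrow0$, $\partial_1u_0\ge V(|x|)-\omega(1)$, and $\Delta u_0=-x_1|x|^{-2}\omega(|x|)$. Distinguishing whether or not $|y|\le|x|\omega(|x|)$, we get
\begin{equation}\label{eq:Hardy}
  |\Delta u_0|\,|y|\le\Gamma_0|y|^\beta+|x|^{-2}y^2\qquad\text{for all }y\in\R\,.
\end{equation}
Take a dense sequence $(z_k)$ in $\Omega$ and numbers $a_k>0$ with small sum, and put $u:=\sum_ka_ku_0(\,\cdot-z_k)$ and $\Gamma:=\sum_ka_k\Gamma_0(\,\cdot-z_k)$. Since $\Gamma_0$ is radially non-increasing, $\Gamma$ satisfies \eqref{eq:omega}. By \eqref{eq:Hardy} and Hardy's inequality,
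\[
  \Big|\int_\Omega\D u\cdot\D\varphi\dx\Big|\le\int_\Omega\big[\Gamma|\varphi|^\beta+\tfrac12|\D\varphi|^2\big]\dx\qquad\text{for all }\varphi\in\W^{1,2}_0(\Omega)\,.
\]
Hence $u$ is a minimizer for $g(x,y):=\Gamma(x)|y-u(x)|^\beta$, while $\partial_1u$ is unbounded near every $z_k$.
\end{rem}

\section{Massari's regularity theorem for weak \texorpdfstring{$\L^s$}{Ls} curvature}\label{sec:Massari}

Recall that $H\in\L^1(U)$ is a variational mean curvature of $E$ in $U$ if $E$ minimizes $\mathrm P(F,U)-\int_{F\cap U}H$ among all $F$ with $E\triangle F\Subset U$. If $H$ is in weak $\L^s(U)$, then $\int_{E\triangle F}|H|\le\Lambda|E\triangle F|^{1-1/s}$ for some $\Lambda$, and \eqref{eq:perimeter} follows.

We start from Tamanini's theorem \cite{Ta}. It states that $\partial^\ast\!E\cap U$ is a $\C^1$ hypersurface, relatively open in $\overline{\partial^\ast\!E}\cap U$, provided that for some $\tau>0$ the set $E$ minimizes perimeter in all small balls of radius $r$ up to an error $c\,r^{n+\tau}$.

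\begin{proof}[Proof of Theorem \ref{th:Massari}]
Set $\beta:=1-\frac1s$. Then $(n+1)\beta=n+(2-\beta)\alpha>n$, so Tamanini's theorem applies. Near a given point of $\partial^\ast\!E\cap U$, and after a rigid motion, $E$ coincides in a cylinder $\Omega\times(-R,R)\Subset U$ with the subgraph of some $u\in\C^1(\overline\Omega)$ with $|u|\le R/2$. By shrinking $\Omega$, we ensure that $|u-\ell_B|+\rho\le R/4$ on all balls $B\Subset\Omega$ of radius $\rho$.

The area integrand $f(z):=\sqrt{1+|z|^2}$ is $1$-admissible. Indeed, for $|\xi|\le M$, the bound $f_\xi(z)\ge c(M)G(z)$ holds for $|z|\le1$ since $\D^2f>0$, and it extends to $|z|\ge1$ by convexity.

Let $\Psi\le1$ and $\varphi\in\mathcal T(B,\Psi)$. Replacing the subgraph of $u$ with that of $u+\varphi$ gives a competitor $F$ in \eqref{eq:perimeter}. The perimeter of the subgraph of a $\BV$ function $w$ is $\int f(\D w)$. Moreover, Poincar\'e's inequality and \eqref{eq:Jensen} give $|E\triangle F|=\int_B|\varphi|\le c\,\rho^{n+1}\Psi$. Therefore
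\[
  \Dev(B,\Psi)\le c\,\rho^{(n+1)\beta-n}\Psi^\beta=c\,(\rho^\alpha)^{2-\beta}\Psi^\beta\,.
\]
Thus $u$ is an $(\omega,\beta)$-almost-minimizer with $\omega(\rho)=\rho^\alpha$. As $u$ is $\C^1$, we have $\reg=\Omega$, and Proposition \ref{prop:reg} yields $u\in\C^{1,\alpha}_\loc(\Omega)$.
\end{proof}

By the counterexamples in \cite{SS23}, the exponent in Theorem \ref{th:Massari} cannot be increased, even for curvatures in $\L^s$.

\end{document}
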